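\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sm}{\setminus}
\newcommand{\defterm}[1]{\textbf{#1}}
\newcommand{\mc}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\ehr}{\mathsf{ehr}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Ehrhart theory of matroids beyond the paving case}
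\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the Ehrhart polynomial of an arbitrary matroid base polytope, extending the formula of Hanely et al.\ for paving matroids. We use it to disprove Ferroni's conjecture that uniform matroids maximize every Ehrhart coefficient, and to locate the boundary of its validity. The conjecture holds for all matroids with paving simplification, hence in rank or corank at most three. For every sufficiently large number $n$ of elements, it fails in all other ranks. In each fixed rank $r\geq4$ and each fixed degree $m\geq2$, the largest and smallest possible coefficients have order exactly $\pm n^{r-2}(\log n)^{m-2}$. The extremal examples come from finite projective and affine geometries, and one explicit counterexample has rank $5$ and $32$ elements.
\end{abstract}

\maketitle

\section{Introduction}

The \defterm{Ehrhart polynomial} of a lattice polytope $P\subset\R^n$ is the polynomial whose value at a positive integer $t$ is $|tP\cap\Z^n|$. Its leading coefficient is a volume, so it increases with $P$ among polytopes of the same affine span. The lower coefficients need not be monotone, or even positive.

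This paper concerns the \defterm{base polytope} $\Po_M$ of a matroid $M$, whose vertices are the indicator vectors of the bases. We write $\ehr_M(t)=\sum_m a_m(M)t^m$ for its Ehrhart polynomial. If $M$ has rank $r$ and $n$ elements, then $\Po_M$ lies in the hypersimplex, which is the base polytope of the uniform matroid $U_{r,n}$. Ferroni \cite[Conj.~1.5]{FerroniMinimal} conjectured that for connected $M$ this containment is visible in every coefficient:
\begin{equation}\label{eq:conj}
a_m(M)\leq a_m(U_{r,n})\qquad\text{for all } m.
\end{equation}

We first review what is known. Katzman \cite{Katzman} computed the Ehrhart polynomials of hypersimplices. Ferroni proved that their coefficients are positive \cite{FerroniHypersimplices}, and then found sparse paving matroids with negative coefficients \cite{FerroniNotPositive}. These examples refuted a conjecture of De Loera, Haws and K\"oppe \cite{DHK}, as well as a lower bound proposed together with~\eqref{eq:conj}. Hanely, Martin, McGinnis, Miyata, Nasr, Vindas-Mel\'endez and Yin \cite[Thm.~5.11]{HMM} computed $\ehr_M$ for all paving matroids, by removing one piece of the hypersimplex for each hyperplane. Deligeorgaki, McGinnis and Vindas-Mel\'endez \cite[Thm.~1.4]{DMV} used that formula to prove~\eqref{eq:conj} for paving matroids. The inequality is also known in rank two \cite{FJS} and for lattice path matroids \cite[Thm.~4.1]{FMPLattice}. Panzer \cite{Panzer} recently proved it for all matroids in degree $m=1$. On the related question of positivity, Li and Shao have treated series-parallel extensions of multi-path matroids \cite{LiShaoSP} and all positroids \cite{LiShao}. To our knowledge, \eqref{eq:conj} has remained open in general, even in rank three.

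Outside the paving case, the pieces removed from the hypersimplex overlap, and we must account for the overlaps. We attach to each flat a polynomial, defined by a congruence, and express $\ehr_M$ as a sum with one term per flat (Theorem~\ref{thm:formula}). That $\ehr_M$ is a signed sum of Ehrhart polynomials of Schubert matroids follows from work of Derksen and Fink \cite{DerksenFink} and Hampe \cite{Hampe}; see also \cite{FanLi,FerroniSchroter}. The advantage of our form is that the low-degree coefficients can be estimated from it. We obtain the following results.

\begin{itemize}
\item Inequality~\eqref{eq:conj} holds whenever the simplification of $M$ is paving. In particular it holds if $\min(r,n-r)\leq3$ (Theorem~\ref{thm:positive}).
\item For every sufficiently large $n$ and every $r$ with $\min(r,n-r)\geq4$, some connected matroid violates~\eqref{eq:conj} (Theorem~\ref{thm:allranks}).
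\item For fixed $r\geq4$ and all large $n$, one simple connected matroid violates~\eqref{eq:conj} in all degrees $2\leq m\leq c_r\log n$, where $c_r>0$. For fixed $m\geq2$, the maximum of $a_m(M)$ and the maximum of $-a_m(M)$ are both
\[\Theta\big(n^{r-2}(\log n)^{m-2}\big)\]
(Theorems~\ref{thm:growth} and~\ref{thm:fixedrank}).
\end{itemize}
Together with Panzer's theorem, this shows that \emph{the inequality $a_m(M)\leq a_m(U_{r,n})$ holds for all connected matroids of rank $r$ if and only if $r\leq3$ or $m\leq1$.}

The paper is organized as follows. Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:formula} proves the general formula. Section~\ref{sec:positive} establishes the valid cases of~\eqref{eq:conj}. Section~\ref{sec:growth} bounds the coefficients in fixed rank. In Section~\ref{sec:geometries} we apply the formula to projective and affine geometries, which supply the counterexamples and show that the bound has the correct order. One technical estimate is left to an appendix.

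\section{Background and preliminaries}\label{sec:prelims}

We write $\N=\{0,1,2,\dots\}$, $[t]=\{1,\dots,t\}$, and $h_j=1+\frac12+\dots+\frac1j$, with $h_0=0$. For polynomials in $t$, the notation $f\preceq g$ means that $g-f$ has nonnegative coefficients. For $j\in\N$, put
\[\mc{z}{j}=\frac{z(z+1)\cdots(z+j-1)}{j!}=[w^j](1-w)^{-z}.\]
If $z$ is a positive integer, this counts weakly increasing sequences of length $j$ in $[z]$. We freely use the identities $\mc{z+z'}{j}=\sum_i\mc{z}{i}\mc{z'}{j-i}$ and, for $j\geq1$, $\mc{z}{j}=\frac zj\mc{z+1}{j-1}$.

\subsection{Matroids and their base polytopes}
Our terminology follows \cite{Oxley}. Throughout, $M$ has rank $r$ and ground set $E$ of size $n$. The \defterm{nullity} of $A\subseteq E$ is $\nu(A)=|A|-\rank(A)$, and $\mu$ is the M\"obius function of the lattice of flats. A matroid is \defterm{paving} if all sets of size less than $r$ are independent. Writing $x(A)=\sum_{e\in A}x_e$, we have \cite[Prop.~2.3]{FeichtnerSturmfels}
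\begin{equation}\label{eq:polytope}
\Po_M=\{x\in\R_{\geq0}^E:\ x(E)=r,\ x(F)\leq\rank(F)\text{ for all flats }F\}.
\end{equation}
Deleting loops and passing to the dual do not change $\ehr_M$.

\subsection{Order polynomials}
For a finite poset $Q$, the \defterm{order polynomial} $\Omega(Q;t)$ counts weakly order-preserving maps $Q\to[t]$. Let $\omega(Q)$ be its linear coefficient. Then $\omega(Q)=0$ if $Q$ is disconnected, and $\omega(Q)=1/|Q|$ if $Q$ is a nonempty chain. Moreover,
\begin{equation}\label{eq:cluster}
[t^m]\,\Omega(Q;t)=\frac1{m!}\sum_{g}\prod_{i=1}^m\omega\big(g^{-1}(i)\big),
\end{equation}
where $g$ ranges over the order-preserving surjections $Q\to[m]$ with connected fibers. Indeed, in the incidence algebra of the lattice of order ideals we have $\zeta^t(I,I')=\Omega(I'\sm I;t)$ \cite[\S3.12]{Stanley}, and~\eqref{eq:cluster} is the expansion of $\zeta^t=\exp(t\log\zeta)$.

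\section{Ehrhart polynomials of arbitrary matroids}\label{sec:formula}

In this section $M$ is loopless and $r\geq1$.

\subsection{The formula}
The following inclusion-exclusion is a pointwise version of the decompositions in \cite{DerksenFink,Hampe}.

\begin{lemma}\label{lem:euler}
Let $t$ be a positive integer, and let $x\in\N^E$ satisfy $x(E)\leq rt$. Call a flat $F$ \defterm{violated} if $x(F)>t\rank(F)$. Then the sum of $(-1)^{|\C|}$ over all chains $\C$ of violated flats, including the empty chain, is $1$ if no flat is violated and $0$ otherwise.
\end{lemma}

\begin{proof}
Suppose that some flat is violated. The function $\varphi(F)=x(F)-t\rank(F)$ is supermodular on the lattice of flats. Let $Z$ maximize it. For every flat $F$,
\[\varphi(F\cap Z)\geq\varphi(F)+\varphi(Z)-\varphi(F\vee Z)\geq\varphi(F).\]
So $F\mapsto F\cap Z$ is an order-preserving self-map of the poset of violated flats, with $F\supseteq F\cap Z\subseteq Z$. The order complex is therefore contractible \cite[\S10]{Bjorner}, and its reduced Euler characteristic is zero.
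\end{proof}

For a sequence of integers $\mathbf J=(J_1,\dots,J_\rho)$ with $0\leq J_1\leq\dots\leq J_\rho$, put
\[\wt(\mathbf J)=\mc{t+1}{J_1}\prod_{i=2}^\rho\mc{t}{J_i-J_{i-1}}.\]
Let $\C$ be a chain of nonempty flats of rank at most $\rho$. We call $\mathbf J$ \defterm{$\C$-admissible} if $J_{\rank(F)}<|F|$ for all $F\in\C$. For a chain $\C$ of nonempty proper flats, let $N(\C)$ be the sum of $\wt(\mathbf J)$ over all $\C$-admissible sequences of length $r$ with $J_r=n-1$.

\begin{definition}
For each nonempty flat $F$, the \defterm{flat polynomial} $\Gamma_F(w)=\sum_{J<|F|}\gamma_{F,J}(t)w^J$ in $\Q[t][w]$ is defined recursively by
\begin{equation}\label{eq:gamma}
\sum_{\emptyset\neq G\subseteq F}\Gamma_G(w)\,(1-w)^{t\rank(G)}\equiv\frac1{1-w}\pmod{w^{|F|}},
\end{equation}
where $G$ ranges over flats. It depends only on the restriction $M|_F$.
\end{definition}

\begin{theorem}\label{thm:formula}
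Let $M$ be a loopless matroid of rank $r\geq1$ on $n$ elements. Then
\begin{align}
\ehr_M(t)&=\sum_{\C}(-1)^{|\C|}N(\C)\label{eq:chains}\\
&=\mc{rt+1}{n-1}-\sum_{F}\sum_{J=0}^{|F|-1}\gamma_{F,J}(t)\,\mc{(r-\rank(F))t}{n-1-J},\label{eq:flats}
\end{align}
where $F$ ranges over the nonempty proper flats and $\C$ over the chains of such flats.
\end{theorem}

\begin{proof}
Let $t$ be a positive integer. By~\eqref{eq:polytope} and Lemma~\ref{lem:euler}, it suffices for~\eqref{eq:chains} to show that $N(\C)$ counts the $x\in\N^E$ with $x(E)=rt$ that violate every member of $\C$. Order $E$ so that these members are initial segments, and record $x$ by its partial sums $0\leq s_1\leq\dots\leq s_{n-1}\leq rt$. Let $J_i$ be the number of these that are at most $it$. Exactly $\wt(\mathbf J)$ points give a particular $\mathbf J$. A flat $F\in\C$ is violated when $s_{|F|}>t\rank(F)$, that is, when $J_{\rank(F)}<|F|$. This proves~\eqref{eq:chains}.

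For a flat $F$ of rank $\rho\geq1$, let
\[\Gamma'_F(w)=\sum_{\C:\ \max\C=F}(-1)^{|\C|-1}\sum_{\mathbf J}\wt(\mathbf J)\,w^{J_\rho},\]
where $\mathbf J$ ranges over $\C$-admissible sequences of length $\rho$. This has degree less than $|F|$. Sorting the chains by their second largest member, if any, gives
\[\Gamma'_F\equiv(1-w)^{-\rho t-1}-\sum_{\emptyset\neq G\subsetneq F}\Gamma'_G\,(1-w)^{-(\rho-\rank(G))t}\pmod{w^{|F|}}.\]
This is~\eqref{eq:gamma}, so $\Gamma'_F=\Gamma_F$. Sorting the chains in~\eqref{eq:chains} by their largest member now gives~\eqref{eq:flats}.
\end{proof}

\begin{remark}\label{rmk:paving}
The binomial theorem and~\eqref{eq:gamma} show that $\Gamma_F=(w-1)^{|F|-1}$ when $F$ is independent. For $U_{r,n}$, equation~\eqref{eq:flats} is therefore Katzman's formula. If $M$ is paving, only the hyperplanes distinguish $M$ from $U_{r,n}$, and each restricts to a uniform matroid. We then get one correction to Katzman's formula per hyperplane, depending only on its size, as in \cite[Thm.~5.11]{HMM}.
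\end{remark}

\subsection{The value of a flat polynomial at $w=1$}
For a flat $F$ of size $f$, let $F_p$ be a random subset containing each element independently with probability $p$, and let $\bar\nu_j$ be the average nullity of the $j$-subsets of $F$. Define
\begin{equation}\label{eq:ell}
\ell(F)=\int_0^1\frac{\mathbb E\,\nu(F_p)}{p^2}\,dp=\sum_{j=2}^f\frac{f\,\bar\nu_j}{j(j-1)},
\qquad
\lambda(F)=\sum_{G\subseteq F}\mu(G,F)\,\ell(G).
\end{equation}
The two expressions for $\ell$ agree by the beta integral. A similar weighted sum of ranks gives the linear Ehrhart coefficient \cite[Thm.~1]{Panzer}.

\begin{lemma}\label{lem:lambda}
If $\rank(F)\geq2$, then $\Gamma_F(1)\equiv\lambda(F)\,t\pmod{t^2}$. If $M|_F$ has a coloop, then $\lambda(F)=0$.
\end{lemma}

\begin{proof}
Write $\Gamma_G\equiv\Gamma_G^0+t\Gamma_G^1\pmod{t^2}$. For any nonempty flat $F$ of size $f$, setting $t=0$ in~\eqref{eq:gamma} gives
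\[\sum_{\emptyset\neq G\subseteq F}\Gamma_G^0=\frac{1-w^f}{1-w}=\sum_{\emptyset\neq A\subseteq F}(w-1)^{|A|-1}.\]
By induction, $\Gamma_G^0$ is the sum of $(w-1)^{|A|-1}$ over the sets $A$ with closure $G$. Hence $\Gamma^0_G(1)=0$ if $\rank(G)\geq2$. The coefficient of $t$ in~\eqref{eq:gamma} now reads
\[\sum_{\emptyset\neq G\subseteq F}\Gamma_G^1\equiv-\log(1-w)\sum_{\emptyset\neq A\subseteq F}\rank(A)(w-1)^{|A|-1}\pmod{w^f}.\]
The left side has degree less than $f$. Its value at $1$ is therefore obtained by dividing by $1-w$ and extracting the coefficient of $w^{f-1}$. The coefficient of $w^{f-1}$ in $-\log(1-w)(1-w)^{a-2}$ is the derivative of $\mc{z}{f-1}$ at $z=2-a$. This is $h_{f-1}$ for $a=1$, and $(-1)^a(a-2)!\,(f-a)!/(f-1)!$ for $2\leq a\leq f$. Thus
\[\sum_{\emptyset\neq G\subseteq F}\Gamma_G^1(1)=fh_{f-1}-\sum_{A\subseteq F,\ |A|\geq2}\rank(A)\frac{(|A|-2)!\,(f-|A|)!}{(f-1)!}.\]
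With $|A|$ in place of $\rank(A)$, the last sum would equal $fh_{f-1}$. So the right side is $\ell(F)$, and M\"obius inversion gives $\Gamma^1_F(1)=\lambda(F)$.

If $e$ is a coloop of $M|_F$, the flats in $F$ come in pairs $G$, $G\cup\{e\}$. These have equal values of $\ell$ and opposite values of $\mu(\cdot,F)$, so $\lambda(F)=0$.
\end{proof}

\section{Parallel extensions of paving matroids}\label{sec:positive}

We follow two ideas of Ferroni, Morales and Panova: reduce positivity to a linear coefficient \cite{FMPSkew}, and sort lattice points by lattice paths \cite{FMPLattice}. Closely related weighted counts for closed polytopes are treated by Li and Shao \cite{LiShaoSP}. We need half-open pieces, and give a direct proof.

For $c\geq1$, let $b_c(s)=\mc{s+1}{c-1}$, the number of ways to write $s\in\N$ as an ordered sum of $c$ nonnegative integers. Define operators on functions $f\colon[t]\to\Q$ by
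\[(Af)(y')=\sum_{y=1}^{y'}f(y),\qquad(D_cf)(y')=\sum_{y=y'}^tb_c(t+y'-y)f(y).\]
Note that $(A^cf)(y')=\sum_{y\leq y'}b_c(y'-y)f(y)$. For a word $W$ in $A,D_1,D_2,\dots$, put $Z_W(t)=\sum_{y=1}^t(W\mathbf1)(y)$, where $\mathbf 1$ is the constant function.

\begin{lemma}\label{lem:words}
Each $Z_W(t)$ is a polynomial with nonnegative coefficients. If $W$ consists of $a$ copies of $A$ together with $D_{c_1},\dots,D_{c_k}$, then
\begin{equation}\label{eq:linear}
[t^1]Z_W=\int_0^1p^a\prod_{i=1}^k(1-p^{c_i})\,dp.
\end{equation}
\end{lemma}

\begin{proof}
Write the sum defining $D_c$ as $\sum_{y=1}^t-\sum_{y=1}^{y'-1}$. This shows that all the operators act on $\Q[t,y]$, so $Z_W$ is a polynomial. It also shows that $D_c$ specializes to $1-A^c$ at $t=0$. The linear coefficient of $\sum_{y=1}^tf(t,y)$ depends only on $f(0,y)$. Since $Z_{A^j}=\mc{t}{j+1}$ has linear coefficient $\int_0^1p^j\,dp$, we obtain~\eqref{eq:linear}, which is nonnegative.

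For the other coefficients, use
\[b_c(t+y'-y)=\sum_{\alpha+\beta=c-1}\mc{t+1-y}{\alpha}\mc{y'}{\beta}.\]
It expresses $Z_W$ as a sum of order polynomials, one for each \defterm{splitting}, that is, each choice of $(\alpha,\beta)$ for every letter $D_c$. The Hasse diagram of the corresponding poset is a tree. It has a \defterm{spine} $v_0,v_1,\dots$, with one step for each letter in order of application. For a letter $A$ we have $v_{i-1}<v_i$. For a letter $D_c$ we have $v_{i-1}>v_i$, and we attach a chain of $\alpha$ elements above $v_{i-1}$ (the upper tail) and a chain of $\beta$ elements below $v_i$ (the lower tail).

By~\eqref{eq:cluster}, $m!\,[t^m]Z_W$ is a sum over pairs consisting of a splitting and an order-preserving surjection $g$ whose fibers are subtrees. Call a $D$-step \defterm{internal} if its two ends lie in the same fiber. That fiber contains the $\alpha'$ elements of the upper tail and the $\beta'$ elements of the lower tail nearest the spine, for some $\alpha',\beta'\geq0$. Replace $(\alpha',\beta')$ by another pair with the same sum, keeping the remaining tail elements and their values under $g$. The result is another term of the sum. Group together all terms related by such replacements.

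The sum over a group factors over the $m$ fibers. A fiber that misses the spine is a chain, and gives a positive factor. Any other fiber meets the spine in an interval $v_i,\dots,v_j$. Apart from the tails of its internal steps, it can contain only part of the lower tail at $v_i$ and part of the upper tail at $v_j$. These prolong the interval by $A$-steps. Its factor is therefore $[t^1]Z_{W'}$ for a word $W'$ in which each internal step contributes the letter $D_{\alpha'+\beta'+1}$. By~\eqref{eq:linear}, every factor is nonnegative.
\end{proof}

For an ordered partition $\pi=(P_1,\dots,P_k)$ of $E$ and $r\geq1$, let
\[X_\pi(t)=\{x\in\N^E:\ x(E)=rt,\ x(P_i)\leq t\text{ for all }i\}.\]
The \defterm{heights} of $x\in X_\pi(t)$ are $\eta_i=\lceil x(P_1\cup\dots\cup P_i)/t\rceil$ for $0\leq i\leq k$.

\begin{proposition}\label{prop:heights}
The number of points of $X_\pi(t)$ with prescribed heights is a polynomial in $t$ with nonnegative coefficients.
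\end{proposition}

\begin{proof}
Let $c_i=|P_i|$, and write $x(P_1\cup\dots\cup P_i)=(\eta_i-1)t+y_i$ with $y_i\in[t]$. Then $y_0=y_k=t$. The condition $0\leq x(P_i)\leq t$ says that step $i$ is either \emph{level}, with $\eta_i=\eta_{i-1}$ and $y_i\geq y_{i-1}$, or \emph{rising}, with $\eta_i=\eta_{i-1}+1$ and $y_i\leq y_{i-1}$. Let $K_i=A^{c_i}$ in the first case and $K_i=D_{c_i}$ in the second. The desired number is $(K_k\cdots K_1\delta)(t)$, where $\delta$ is the indicator function of $y=t$. We have
\[A^c\delta=\delta,\qquad D_c\delta=\sum_{j=0}^{c-1}A^j\mathbf1,\qquad(D_cf)(t)=b_c(t)f(t),\qquad(Af)(t)=\sum_{y=1}^tf(y).\]
If no level step follows the first rising step, the number is a product of polynomials $b_c(t)$. Otherwise it is such a product, coming from the final run of rising steps, times a sum of polynomials $Z_W$. Now apply Lemma~\ref{lem:words}.
\end{proof}

\begin{theorem}\label{thm:positive}
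If the simplification of $M$ is paving, then $\ehr_M\preceq\ehr_{U_{r,n}}$. In particular, this holds for every matroid with $\min(r,n-r)\leq3$.
\end{theorem}

\begin{proof}
Assume $r\geq1$. We pass from the lattice points of $t\Po_{U_{r,n}}$ to those of $t\Po_M$ by removing sets defined by conditions on heights. By Proposition~\ref{prop:heights}, no removal increases a coefficient.

If $\pi$ is the partition into singletons, then $X_\pi(t)$ is the set of lattice points of $t\Po_{U_{r,n}}$. To make an element a loop, list it first and remove the points with $\eta_1=1$. We may thus assume that $M$ is loopless.

To merge two blocks of a partition, list them first and remove the points with $\eta_2=2$. Repeating this, we reach $X_\pi(t)$, where $\pi$ is the partition into parallel classes of $M$.

A flat $F$ of rank at most $r-2$ is a union of exactly $\rank(F)$ parallel classes, so no point of $X_\pi(t)$ violates it. Nor can a point violate two hyperplanes $H\neq H'$, for then $x(H\cap H')\geq x(H)+x(H')-rt>(r-2)t$. It remains to remove the disjoint sets $\{x\in X_\pi(t):x(H)>(r-1)t\}$. Each is given by one condition $\eta_i=r$, once the classes in $H$ are listed first.

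Finally, every simple matroid of rank at most $3$ is paving, and duality handles corank at most $3$.
\end{proof}

\section{Ehrhart coefficients in fixed rank}\label{sec:growth}

We next prove the bound that replaces~\eqref{eq:conj} in higher rank.

\begin{theorem}\label{thm:growth}
For each $r\geq4$ there is a constant $C_r$ such that every matroid $M$ of rank $r$ on $n$ elements satisfies
\[|a_m(M)|\leq C_r\,n^{r-2}(\log n)^{m-2}\qquad\text{for all }m\geq2.\]
\end{theorem}

\begin{proof}
We may assume that $M$ is loopless. Put $\tau=1/\log n$. By Cauchy's estimate, it suffices to prove
\begin{equation}\label{eq:circle}
|\ehr_M(t)|=O(n^{r-2}\tau^2)\qquad\text{for complex $t$ with }|t|=\tau.
\end{equation}
All implied constants depend only on $r$. For $j\leq n$ we have $\mc{r\tau+1}{j}\leq e^{r\tau h_n}=O(1)$. Consequently
\begin{equation}\label{eq:basic}
\mc{r\tau}{j}=O(\tau/j)\quad(j\geq1),\qquad
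|\mc{t-1}{j}|=\frac{|t-1|\,|\mc{t}{j-1}|}{j}=O(\tau/j^2)\quad(j\geq2).
\end{equation}

\emph{Step 1: grouping the chains.}
Let $\C$ be a chain of proper flats of rank at least $2$, and let $F$ be its smallest member, with $F=E$ if $\C$ is empty. Let $P$ range over the parallel classes in $F$, and put
\[B(\C)=N(\C)-\sum_PN(\C\cup\{P\}).\]
By~\eqref{eq:chains}, $\ehr_M=\sum_\C(-1)^{|\C|}B(\C)$, summed over these chains.

Let $V_i(J)$ be the sum of $\prod_{j>i}\mc{t}{J_j-J_{j-1}}$ over all sequences $J=J_i\leq\dots\leq J_r=n-1$ that satisfy the admissibility conditions for the members of $\C$ of rank at least $i$. Put $T(I)=\mc{t+1}{I}V_1(I)$. Then $|V_i(J)|\leq\mc{r\tau}{n-1-J}$, and
\begin{equation}\label{eq:B}
B(\C)=\sum_{I<|F|}T(I)-\sum_P\sum_{I<|P|}T(I).
\end{equation}
We have $\sum_{I<n}|T(I)|=O(1)$, and $T(I)=O(\tau/n)$ for $I+1\leq n/2$. At most one class has more than $n/2$ elements. Hence
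\begin{equation}\label{eq:crude}
B(\C)=O(1).
\end{equation}

\emph{Step 2: a better bound for most chains.}
Suppose that $g=n-|F|\geq\log n$. Let $0\leq I\leq|F|-2$, and put $u=n-1-I>g$. Setting $J_i$ equal to $I$ or $I+1$ violates no admissibility condition. Therefore the differences $\Delta_i=V_i(I)-V_i(I+1)$ satisfy $\Delta_r=0$ and, for $i<r$,
\[\Delta_i=\sum_{j=0}^u\mc{t-1}{j}V_{i+1}(I+j)=\Delta_{i+1}+tV_{i+1}(I+1)+\sum_{j=2}^u\mc{t-1}{j}V_{i+1}(I+j).\]
By~\eqref{eq:basic},
\[\Delta_i-\Delta_{i+1}=O\Big(\sum_{j=1}^{u-1}\frac{\tau^2}{j^2(u-j)}+\frac{\tau}{u^2}\Big)=O(\tau^2/g),\]
where we used $1/u\leq\tau$. It follows that
\[T(I+1)-T(I)=\mc{t}{I+1}V_1(I+1)-\mc{t+1}{I}\Delta_1=O(\tau^2/g).\]

List the elements of $F$ class by class. For $e\in F$, let $I_e$ count the elements before $e$, and let $I'_e$ count those in its own class. Then~\eqref{eq:B} equals $\sum_e(T(I_e)-T(I'_e))$. Also $\sum_e(I_e-I'_e)$ is the number $d(F)$ of nonparallel pairs in $F$. Thus
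\begin{equation}\label{eq:fine}
B(\C)=O\Big(\frac{\tau^2\,d(F)}{n-|F|}\Big).
\end{equation}

\emph{Step 3: summing over chains.}
The intersection of all flats with fewer than $\log n$ elements in their complement is already an intersection of at most $r$ of them. So it misses at most $r\log n$ elements, and only $O((\log n)^r)$ chains lie above it. By~\eqref{eq:crude}, the chains excluded from Step~2 contribute $O((\log n)^r)$, which is within~\eqref{eq:circle}.

For the others we use~\eqref{eq:fine}. There are fewer than $n^2$ nonparallel pairs. So it suffices to show, for each flat $L$ of rank $2$, that
\begin{equation}\label{eq:count}
\sum_{\C\neq\emptyset:\ \min\C\supseteq L}\frac1{n-|\min\C|}=O(n^{r-4}).
\end{equation}
At most $n^{\rho-2}$ flats of rank $\rho$ contain $L$. Each such flat $F$ is the minimum of $O((n-|F|)^{r-1-\rho})$ chains. This handles all ranks $\rho\leq r-2$.

Each hyperplane containing $L$ contains one of the at most $n^{r-4}$ flats $G\supseteq L$ of rank $r-2$. The hyperplanes $H\supset G$ partition $E\sm G$. There are thus at most $n-|G|$ of them, and all but at most one satisfy $n-|H|\geq(n-|G|)/2$. Hence $\sum_{H\supset G}1/(n-|H|)\leq3$, which completes the proof of~\eqref{eq:count}.
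\end{proof}

\section{Application: projective and affine geometries}\label{sec:geometries}

\subsection{Matroids with small flats}
When all proper flats are small, the hyperplanes dominate~\eqref{eq:flats}.

\begin{proposition}\label{prop:asymptotic}
Fix $r\geq4$ and $s$, and put $\sigma_j=[t^j]\mc{t+1}{n-1-s}$. Let $M$ be loopless of rank $r$, with all proper flats of size at most $s$. For large $n$ and $2\leq m\leq(\log n)/(2r)$,
\[a_m(M)=-\frac{\sigma_{m-2}}{n}\bigg(\sum_H\lambda(H)+O\Big(\frac{m\,n^{r-1}}{\log n}\Big)\bigg),\]
where $H$ ranges over the hyperplanes and the implied constant depends only on $r$ and $s$.
\end{proposition}

\begin{proof}
Let $n'=n-1-s$. The $\sigma_j$ are the elementary symmetric functions of $1,\frac12,\dots,\frac1{n'}$, so
\[(h_{n'}-h_{j-1})\,\sigma_{j-1}\leq j\sigma_j\leq h_{n'}\,\sigma_{j-1}.\]
For $1\leq j\leq m$ this gives $\sigma_{j-1}\leq2j\sigma_j/\log n\leq\sigma_j$ and $\sigma_j=O(\sigma_{j-1}\log n)$. Only finitely many polynomials $\gamma_{F,J}$ can occur for proper flats $F$.

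Each of the $O(n^{r-2})$ flats of rank at most $r-2$ contributes $O(r^m\sigma_m/n)$ to the coefficient of $t^m$ in~\eqref{eq:flats}. The first term contributes $O(r^m\sigma_m)$. Since $r^m\leq n^{1/2}$ and $\sigma_m=O(\sigma_{m-2}\log^2n)$, these contributions are within the stated error.

For $J<s$, the polynomial $\mc{t}{n-1-J}$ is $\frac tn\mc{t+1}{n'}$ times a polynomial of bounded degree that differs from $1$ by $O(1/n)$ in each coefficient. A hyperplane $H$ therefore contributes
\[-\frac tn\mc{t+1}{n'}\big(\Gamma_H(1)+R_H(t)\big),\]
where $R_H$ has bounded degree and coefficients $O(1/n)$. By Lemma~\ref{lem:lambda}, the coefficient of $t^m$ here is
\[-\frac1n\big(\lambda(H)\sigma_{m-2}+O(\sigma_{m-3})+O(\sigma_{m-1}/n)\big),\]
with $\sigma_{-1}=0$. Summing over the $O(n^{r-1})$ hyperplanes finishes the proof.
\end{proof}

To beat the uniform matroid, we thus want many hyperplanes with $\lambda<0$. Recall that the projective geometry $PG(\rho-1,q)$ and the affine geometry $AG(\rho-1,2)$ are simple matroids of rank $\rho$.

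\begin{lemma}\label{lem:signs}
Let $\rho\geq3$. Then $(-1)^\rho\lambda(PG(\rho-1,q))>0$ for all large primes $q$, and $(-1)^{\rho-1}\lambda(AG(\rho-1,2))>0$.
\end{lemma}

\begin{proof}
The lattice of subspaces of $\mathbb F_q^k$ has M\"obius number $(-1)^kq^{\binom k2}$ \cite[\S3.10]{Stanley}, and $\ell$ vanishes on independent flats. Writing $\binom{\rho}{k}_q$ for the Gaussian binomial coefficient, we get
\[\lambda(PG(\rho-1,q))=\sum_{k=2}^\rho(-1)^{\rho-k}q^{\binom{\rho-k}2}\binom{\rho}{k}_q\ell(PG(k-1,q)).\]
By~\eqref{eq:ell}, $\ell(PG(1,q))\geq q/6$ and $\ell(PG(k-1,q))=O(q^{k-1}\log q)$. So the term $k=2$ has absolute value at least $q^{\binom\rho2}/6$, while each later term is $O(q^{\binom\rho2-1}\log q)$. This proves the first claim.

For the second, put $d=\rho-1$ and $\ell_j=\ell(AG(j,2))$. Then
\[\lambda(AG(d,2))=\sum_{j=2}^d(-1)^{d-j}S_j,\qquad S_j=2^{d-j}\,2^{\binom{d-j}2}\binom dj_2\ell_j.\]
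For $j<d$ we have $S_{j+1}/S_j<\ell_{j+1}/((2^{j+1}-1)\ell_j)$. It suffices to show that the right side is less than $1$, for then the alternating sum has the sign of its first term.

From~\eqref{eq:ell}, $\ell_2=\frac13$ and
\[\ell_3=8\Big(\frac{1/5}{12}+\frac1{20}+\frac2{30}+\frac3{42}+\frac4{56}\Big)=\frac{232}{105}<7\ell_2.\]
Now let $j\geq3$ and $g=2^{j+1}$. Sets of size at most $3$ are independent, so $\ell_{j+1}\leq g\sum_{i=4}^g1/i\leq g\log(g/3)$. Nullity is superadditive on disjoint sets, so $\ell_j\geq2^{j-3}\ell_3>g/8$. Since $\log(g/3)<(g-1)/8$ for $g\geq16$, we get $\ell_{j+1}<(g-1)\ell_j$.
\end{proof}

\begin{theorem}\label{thm:fixedrank}
For each $r\geq4$ there is $c_r>0$ with the following property. For all large $n$, some simple connected matroid $M$ of rank $r$ on $n$ elements satisfies
\[a_m(M)>a_m(U_{r,n})\qquad\text{for all }2\leq m\leq c_r\log n.\]
Moreover, for fixed $m\geq2$, the maxima of $a_m(M)$ and of $-a_m(M)$ over matroids of rank $r$ on $n$ elements are both $\Theta(n^{r-2}(\log n)^{m-2})$. The same holds over simple connected matroids.
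\end{theorem}

\begin{proof}
Fix a prime $q$ as in Lemma~\ref{lem:signs} for $\rho=r-1$. Consider either the family of projective geometries over $\mathbb F_q$ or the family of binary affine geometries. Let $K$ be the largest member with at most $n$ elements, so that $|K|=\Theta(n)$. Add $n-|K|$ coloops to $K$, and truncate to rank $r$.

The resulting matroid is simple, and its proper flats have bounded size. For large $n$ it is connected. Indeed, any two elements lie in an independent $(r+1)$-set before truncation, and that set becomes a circuit.

A hyperplane containing an added element has a coloop, so it has $\lambda=0$. The other hyperplanes are the flats of rank $r-1$ in $K$. There are $\Theta(n^{r-1})$ of them, all isomorphic to $PG(r-2,q)$ or all isomorphic to $AG(r-2,2)$. By Lemma~\ref{lem:signs}, the two families give matroids $M^+$ and $M^-$, in some order, with
\begin{equation}\label{eq:Mpm}
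\sum_{H\text{ in }M^+}\lambda(H)\leq-cn^{r-1},\qquad\sum_{H\text{ in }M^-}\lambda(H)\geq cn^{r-1}
\end{equation}
for some $c>0$. For $U_{r,n}$ the corresponding sum is zero. Apply Proposition~\ref{prop:asymptotic} to these three matroids with a common $s$. Taking $c_r$ small and $M=M^+$ gives the first claim. For fixed $m$ we have $\sigma_{m-2}\sim(\log n)^{m-2}/(m-2)!$, so $\pm a_m(M^\pm)$ is at least a positive constant times $n^{r-2}(\log n)^{m-2}$. Theorem~\ref{thm:growth} gives the matching upper bounds.
\end{proof}

\begin{example}
The Fano plane has $\ell=\frac{173}{60}$, and each of its seven lines has $\ell=\frac12$. So it has $\lambda=-\frac{37}{60}$. The rank-$4$ truncation $M$ of a binary projective geometry with $n$ points has $n(n-1)(n-3)/168$ hyperplanes, all Fano planes. Hence $a_2(M)\sim\frac{37}{10080}n^2$.
\end{example}

\begin{example}\label{ex:32}
Let $M$ be the rank-$5$ truncation of $AG(5,2)$, a connected matroid on $32$ elements. It has the same flats of rank at most $2$ as $U_{5,32}$. Its other proper flats are $1240$ copies of $AG(2,2)$ and $620$ copies of $AG(3,2)$. Denote these types by $F$ and $H$. Modulo $t^2$, the recursion~\eqref{eq:gamma} gives
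\begin{align*}
\Gamma_F&\equiv3-5w+w^2+w^3+t\big(w-\tfrac52w^2+\tfrac{11}6w^3\big),\\
\Gamma_H&\equiv-21+43w-13w^2-13w^3+w^4+w^5+w^6+w^7\\
&\qquad+t\big(-20w+50w^2-\tfrac{86}3w^3-\tfrac{21}2w^4-\tfrac{31}{30}w^5+\tfrac{83}{30}w^6+\tfrac{209}{42}w^7\big).
\end{align*}
Using $\mc{ct}{j}\equiv\frac{ct}j(1+ch_{j-1}t)\pmod{t^3}$ and Remark~\ref{rmk:paving}, we evaluate the coefficient of $t^2$ in the inner sum of~\eqref{eq:flats}:
\[\begin{array}{l|r|r}
\text{flat}&\text{number}&\text{coefficient (rounded)}\\\hline
\text{rank $3$ in }M&1240&0.028151\\
\text{rank $4$ in }M&620&-0.075920\\
\text{rank $3$ in }U_{5,32}&4960&0.000720\\
\text{rank $4$ in }U_{5,32}&35960&0.000016
\end{array}\]
Thus $a_2(M)-a_2(U_{5,32})\approx-34.9+47.1+3.6+0.6$, which exceeds $16$.
\end{example}

\subsection{Counterexamples in every rank}
The threshold for $n$ in Theorem~\ref{thm:fixedrank} depends on $r$. We remove this dependence by attaching a long series class.

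\begin{theorem}\label{thm:allranks}
There is an absolute constant $n_0$ with the following property. For $n\geq n_0$, inequality~\eqref{eq:conj} holds for all connected matroids of rank $r$ on $n$ elements if and only if $\min(r,n-r)\leq3$. In every other rank it fails for $m=2$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:positive} and~\ref{thm:fixedrank} and duality, it remains to find counterexamples for $6\leq r\leq n/2$. Counting the points of $\{0,\dots,t\}^n$ whose coordinate sum is divisible by $t$, using $t$-th roots of unity, gives
\[\sum_{i=0}^n\ehr_{U_{i,n}}(t)=\frac{(t+1)^n+t-1}{t}.\]
Each summand has nonnegative coefficients, by \cite{FerroniHypersimplices} or Proposition~\ref{prop:heights}. Hence $a_2(U_{r,n})\leq\binom n3$.

Put $k=r-6$ and $n_1=n-k-1\geq n/2$. Let $M_1$ be the matroid $M^+$ of~\eqref{eq:Mpm} with rank $6$, on a set $E_1$ of size $n_1$. Let $M$ be the free extension of $M_1\oplus U_{k,k}$. It has rank $r$ and $n$ elements. It is connected, since the new element forms a circuit with every basis of $M_1\oplus U_{k,k}$.

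A lattice point of $t\Po_M$ consists of a point $x\in\N^{E_1}$ violating no flat of $M_1$, together with $k+1$ integers in $[0,t]$ that bring the total to $rt$. Their deficits from $t$ sum to $y=x(E_1)-5t$. So $0\leq y\leq t$, and there are $\mc{y+1}{k}$ choices for these integers.

The terms with $y=0$ give the Ehrhart polynomial of the rank-$5$ truncation of $M_1$. By Theorem~\ref{thm:growth}, its quadratic coefficient is $O(n^3)$.

For $y\geq1$, repeat the proof of Theorem~\ref{thm:formula} with all $n_1$ partial sums of $x$. If exactly $j\geq1$ of them exceed $5t$, then the weighted number of choices for these is
\[g_j(t)=\sum_{y=1}^t\mc{y}{j-1}\mc{y+1}{k}.\]
The terms with $y\geq1$ therefore sum to
\[\sum_{j=1}^{n_1}g_j(t)\,[w^{n_1-j}]\Big((1-w)^{-5t-1}-\sum_F\Gamma_F(w)(1-w)^{-(5-\rank(F))t}\Big),\]
where $F$ ranges over the nonempty proper flats of $M_1$. These flats have bounded size.

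We extract the coefficient of $t^2$ using Lemma~\ref{lem:hooks}. The first term gives $O(\log^3n)$. Each of the $O(n^4)$ flats of rank at most $4$ gives $O(\log^3n/n)$. For a hyperplane $H$ and $J<|H|$, the relevant coefficients of $g_{n_1-J}$ agree with those of $\big(t+(h_{n_1}+h_k)t^2\big)/n_1$ up to $O(\log^2n/n^2)$. By Lemma~\ref{lem:lambda}, $H$ therefore gives $-\lambda(H)/n_1+O(\log^2n/n^2)$. Now~\eqref{eq:Mpm} yields
\[a_2(M)\geq cn_1^4-O(n^3\log^3n),\]
with absolute constants. This exceeds $\binom n3$ for large $n$.
\end{proof}

\begin{remark}
We have not optimized $n_0$, and we have not determined the leading constants in Theorem~\ref{thm:fixedrank}. We also do not know whether, for fixed $r$, inequality~\eqref{eq:conj} becomes true once $m$ exceeds a large multiple of $\log n$.
\end{remark}

\appendix

\section{An estimate for sums of binomial coefficients}

The proof of Theorem~\ref{thm:allranks} used the following lemma.

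\begin{lemma}\label{lem:hooks}
Let $n\geq2$, $1\leq j\leq n$ and $0\leq k\leq n$. The polynomial $g_j(t)=\sum_{y=1}^t\mc{y}{j-1}\mc{y+1}{k}$ has zero constant term, and
\[[t^1]g_j=\frac1j+O\Big(\frac{\log^2n}{j^2}\Big),\qquad[t^2]g_j=\frac{h_{j-1}+h_k}{j}+O\Big(\frac{\log^2n}{j^2}\Big),\]
with absolute implied constants.
\end{lemma}

\begin{proof}
Let $Q_{a,i}$ be the poset consisting of chains of sizes $a$ and $i$ below a common maximum. Since $\mc{y+1}{k}=\sum_{i=0}^k\mc{y}{i}$, we have $g_j=\sum_{i=0}^k\Omega(Q_{j-1,i};t)$. By~\eqref{eq:linear} for the word $D_1^iA^a$,
\[\omega(Q_{a,i})=\beta(a,i):=\int_0^1p^a(1-p)^i\,dp.\]
A connected proper order ideal of $Q_{a,i}$ is the bottom part of one of the two chains. So~\eqref{eq:cluster} gives
\[2[t^2]\Omega(Q_{a,i};t)=\sum_{b=1}^a\frac{\beta(a-b,i)}b+\sum_{b=1}^i\frac{\beta(a,i-b)}b.\]

Put $\varepsilon(a)=\sum_{i=1}^k\beta(a,i)$. Then $\varepsilon(0)\leq h_k$, and $\varepsilon(a)\leq1/(a(a+1))$ for $a\geq1$. Hence $\varepsilon(a)=O(\log n/(a+1)^2)$. Also $\sum_{a\geq0}\varepsilon(a)=h_k$. Summing over $i$, we obtain $[t^1]g_j=1/j+\varepsilon(j-1)$, which proves the first estimate, and
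\[2[t^2]g_j=\sum_{a=0}^{j-2}\frac1{(a+1)(j-1-a)}+\sum_{a=0}^{j-2}\frac{\varepsilon(a)}{j-1-a}+\sum_{i=0}^kh_{k-i}\,\beta(j-1,i).\]
The first sum is $2h_{j-1}/j$. The third is $h_k/j+O(h_k\varepsilon(j-1))$. The second is
\[\frac{h_k}j+\sum_{a=0}^{j-2}\frac{(a+1)\varepsilon(a)}{j(j-1-a)}-\frac1j\sum_{a\geq j-1}\varepsilon(a)=\frac{h_k}j+O\Big(\frac{\log^2n}{j^2}\Big).\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bjorner} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{DHK} J.~A. De Loera, D.~C. Haws, and M.~K\"oppe, \emph{Ehrhart polynomials of matroid polytopes and polymatroids}, Discrete Comput. Geom. \textbf{42} (2009), 670--702.

\bibitem{DMV} D.~Deligeorgaki, D.~McGinnis, and A.~R. Vindas-Mel\'endez, \emph{Ehrhart bounds for panhandle and paving matroids through enumeration of chain forests}, arXiv:2311.01640.

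\bibitem{DerksenFink} H.~Derksen and A.~Fink, \emph{Valuative invariants for polymatroids}, Adv. Math. \textbf{225} (2010), 1840--1892.

\bibitem{FanLi} N.~J.~Y. Fan and Y.~Li, \emph{On the Ehrhart polynomial of Schubert matroids}, arXiv:2110.11549.

\bibitem{FeichtnerSturmfels} E.~M. Feichtner and B.~Sturmfels, \emph{Matroid polytopes, nested sets and Bergman fans}, Port. Math. \textbf{62} (2005), 437--468.

\bibitem{FerroniHypersimplices} L.~Ferroni, \emph{Hypersimplices are Ehrhart positive}, J. Combin. Theory Ser. A \textbf{178} (2021), 105365.

\bibitem{FerroniNotPositive} L.~Ferroni, \emph{Matroids are not Ehrhart positive}, Adv. Math. \textbf{402} (2022), 108337.

\bibitem{FerroniMinimal} L.~Ferroni, \emph{On the Ehrhart polynomial of minimal matroids}, Discrete Comput. Geom. \textbf{68} (2022), 255--273.

\bibitem{FJS} L.~Ferroni, K.~Jochemko, and B.~Schr\"oter, \emph{Ehrhart polynomials of rank two matroids}, Adv. in Appl. Math. \textbf{141} (2022), 102410.

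\bibitem{FMPSkew} L.~Ferroni, A.~H. Morales, and G.~Panova, \emph{Skew shapes, Ehrhart positivity and beyond}, arXiv:2503.16403.

\bibitem{FMPLattice} L.~Ferroni, A.~H. Morales, and G.~Panova, \emph{Ehrhart positivity for lattice path matroids}, arXiv:2605.22673.

\bibitem{FerroniSchroter} L.~Ferroni and B.~Schr\"oter, \emph{Valuative invariants for large classes of matroids}, arXiv:2208.04893.

\bibitem{Hampe} S.~Hampe, \emph{The intersection ring of matroids}, J. Combin. Theory Ser. B \textbf{122} (2017), 578--614.

\bibitem{HMM} D.~Hanely, J.~L. Martin, D.~McGinnis, D.~Miyata, G.~D. Nasr, A.~R. Vindas-Mel\'endez, and M.~Yin, \emph{Ehrhart theory of paving and panhandle matroids}, arXiv:2201.12442.

\bibitem{Katzman} M.~Katzman, \emph{The Hilbert series of algebras of the Veronese type}, Comm. Algebra \textbf{33} (2005), 1141--1146.

\bibitem{LiShaoSP} Y.~Li and S.~Shao, \emph{Series-parallel extensions and Ehrhart positivity}, arXiv:2610.03122.

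\bibitem{LiShao} Y.~Li and S.~Shao, \emph{Polypositroids are Ehrhart positive}, arXiv:2611.36392.

\bibitem{Oxley} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Panzer} E.~Panzer, \emph{The Tutte polynomial determines the linear coefficient of the Ehrhart polynomial}, arXiv:2608.28585.

\bibitem{Stanley} R.~P. Stanley, \emph{Enumerative combinatorics, Vol.~1}, 2nd ed., Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
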